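\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathfrak{W}_+}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\slim}{s-lim}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\title[Dirac fields near an extreme Kerr-de Sitter black hole]{A short proof of asymptotic completeness for Dirac fields near an extreme Kerr-de Sitter black hole}
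\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Borthwick's theorem on the scattering of massive Dirac fields between the double horizon and the cosmological horizon of an extreme Kerr-de Sitter black hole. It uses neither Mourre theory nor velocity estimates. Superpositions of separated solutions scatter by the Riemann-Lebesgue lemma, and a Grönwall inequality at the cosmological horizon shows that they are dense. This yields the unitarity of the modified wave operator, the asymptotic velocity and the absolute continuity of the spectrum.

\medskip
\noindent\textsc{Résumé.} Nous donnons une preuve courte du théorème de Borthwick sur la diffusion des champs de Dirac massifs par un trou noir de Kerr-de Sitter extrême, sans théorie de Mourre ni estimations de vitesse. Le lemme de Riemann-Lebesgue décrit en temps grand les superpositions de solutions à variables séparées, et une inégalité de Grönwall à l'horizon cosmologique montre qu'elles sont denses.
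\end{abstract}

\maketitle

\section{Introduction}

A Dirac field outside a black hole has a positive conserved charge, even when the black hole rotates. Its evolution is therefore unitary, and one can ask whether every state eventually behaves like a free wave travelling to one of the ends of the exterior region. This property, asymptotic completeness, was proved by Häfner and Nicolas for massless fields on Kerr spacetime~\cite{HN}, by Daudé for massive charged fields on Kerr-Newman spacetime~\cite{Daude}, and by Daudé and Nicoleau for massless charged fields on non-extreme Kerr-Newman-de Sitter spacetime~\cite{DN}. All three proofs rest on Mourre theory.

Borthwick~\cite{Bor} treated massive fields near an \emph{extreme} Kerr-de Sitter black hole, whose double horizon produces long-range potentials. He showed that the Dirac operator $H$ has purely absolutely continuous spectrum, and that every state splits into two parts, governed at late times by:
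\begin{itemize}
\item $H_{-\infty}=\Gamma^1D_x+\frac{a}{r_e^2+a^2}D_\varphi$, corrected by a Dollard phase, at the double horizon,
\item $H_{+\infty}=\Gamma^1D_x+\frac{a}{r_+^2+a^2}D_\varphi$ at the cosmological horizon.
\end{itemize}
His proof, the only one we know of, constructs a conjugate operator and uses minimal, maximal and microlocal velocity estimates. It then makes three successive comparisons of dynamics, one of which requires a Frobenius analysis of an angular operator. The absence of eigenvalues is taken from Belgiorno and Cacciatori~\cite{BC}.

We prove the same result, Theorem~\ref{th:main} in Section~\ref{sec:full}, without any of these steps. At a fixed real frequency $\omega$ the Dirac equation reduces to ordinary differential equations. Except at one frequency in each azimuthal mode, their solutions are explicit oscillations plus a \emph{square integrable} remainder (Section~\ref{sec:radial}). In a superposition over $\omega$, the Riemann-Lebesgue lemma removes the remainder at late times, and a free wave is left. What remains is to show that these superpositions are dense (Section~\ref{sec:packets}). The angular operator depends on $\omega$, so this is not simply an eigenfunction expansion for one-dimensional operators. We damp an arbitrary solution by $e^{-\varepsilon|t|}$. The result has space-time norm $O(\varepsilon^{-1/2})$ and solves the equation up to $O(\varepsilon^{1/2})$. A Grönwall inequality at the cosmological horizon bounds its squared amplitude by the product of these two quantities, so we can let $\varepsilon\to0$.

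Several ingredients are classical. The separation of variables is due to Chandrasekhar~\cite{Cha}; see~\cite{KM,BC} for the present geometry. The weighted Hamiltonian form we use appears in~\cite{FKSY,BC,DN}, and it was observed in~\cite{BC} that the cosmological horizon alone excludes eigenvalues. Finster, Kamran, Smoller and Yau~\cite{FKSY} expanded the propagator in separated solutions on non-extreme Kerr-Newman spacetime, through an infinite volume limit; see~\cite{BS} for extreme Kerr. The work closest in spirit to ours is that of Batic~\cite{Bat}. Relying on~\cite{Daude} for their existence, he computed the wave operators at infinity on Kerr spacetime from such an expansion, and he suggested that completeness could be reached in the same way. In one dimension, wave operators are obtained from eigenfunction asymptotics in~\cite{CK,Den}. Lemma~\ref{lem:asymp} uses the method of Harris and Lutz~\cite{HL}. The damping argument adapts one from Kato's theory of smooth operators~\cite{Kato}, and cutting off in time before separating variables is familiar from the wave equation on Kerr spacetime~\cite{DRS}. Our angular cut-off is in effect a function of the symmetry operator of Carter and McLenaghan~\cite{CM}; symmetry operators are used for scattering in black hole interiors in~\cite{MP}.

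No theorem from these works is used below. From~\cite{Bor} we take only the conventions and the component form of the Dirac equation, so that our operator $H$ is the same as his.

\subsection{The Kerr-de Sitter metric}
Let $M>0$ and $a$ be the mass and the rotation parameter of the black hole, and let $3l^2>0$ be the cosmological constant. The metric is:
\[
\frac{\Delta_r}{\Xi^2\rho^2}\big(\mathrm{d}t-a\sin^2\theta\dd\varphi\big)^2-\frac{\rho^2}{\Delta_r}\mathrm{d}r^2-\frac{\rho^2}{\Delta_\theta}\mathrm{d}\theta^2-\frac{\Delta_\theta\sin^2\theta}{\Xi^2\rho^2}\big((r^2+a^2)\dd\varphi-a\dd t\big)^2,
\]
where:
\begin{align*}
\Delta_r&=(r^2+a^2)(1-l^2r^2)-2Mr, & \Delta_\theta&=1+a^2l^2\cos^2\theta,\\
\rho^2&=r^2+a^2\cos^2\theta, & \Xi&=1+a^2l^2.
\end{align*}
We assume that the black hole is extreme, that is:
\[
\Delta_r=l^2(r-r_-)(r-r_e)^2(r_+-r),\qquad r_-<0<r_e<r_+,
\]
and we work in the region $r_e<r<r_+$. The Regge-Wheeler coordinate $x=r^*$ is defined up to a constant by $\mathrm{d}x/\mathrm{d}r=\Xi(r^2+a^2)/\Delta_r$. It sends the double horizon $r=r_e$ to $-\infty$ and the simple horizon $r=r_+$ to $+\infty$. A prime will always denote $\partial_x$. Set:
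\[
g(x)=\frac{\sqrt{\Delta_r}}{\Xi(r^2+a^2)},\qquad \Omega(x)=\frac{a}{r^2+a^2},\qquad \Omega_e=\Omega(-\infty),\qquad\Omega_+=\Omega(+\infty).
\]

\begin{lemm}\label{lem:decay}
As $x\to+\infty$, $g$ and $\Omega-\Omega_+$ decay exponentially. As $x\to-\infty$, $g=O(|x|^{-1})$, and $r'$, $g'$, $\Omega'$ are $O(x^{-2})$.
\end{lemm}

\begin{proof}
Near $r_+$, $r'$ is comparable to $r_+-r$, so $r_+-r$ decays exponentially. Near $r_e$, $r'$ is comparable to $(r-r_e)^2$, so $r-r_e=O(|x|^{-1})$. Finally, $g$ and $\Omega$ are smooth functions of $r\in[r_e,r_+)$, and $g$ vanishes at $r_e$.
\end{proof}

\subsection{The Dirac equation}
A Dirac field of mass $m\geq0$ is a solution of:
\[
\nabla^{AA'}\phi_A=\tfrac{m}{\sqrt2}\,\chi^{A'},\qquad \nabla_{AA'}\chi^{A'}=-\tfrac{m}{\sqrt2}\,\phi_A .
\]
As in~\cite{Bor}, let $\Phi$ denote the four components of the associated spinor density, in the spin frame adapted to the slices of constant $t$. They are anti-periodic in $\varphi$, and ``smooth'' will mean smooth as a spinor field. The equation takes the form $i\partial_t\Phi=H\Phi$ in:
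\[
\Hs=L^2(\R\times S^2,\sin\theta\dd x\dd\theta\dd\varphi;\C^4).
\]

To describe $H$, write $D=-i\partial$ and introduce, in terms of the Pauli matrices:
\begin{gather*}
\Gamma^1=\diag(-\sigma_z,\sigma_z),\qquad \Gamma^2=\diag(-\sigma_x,\sigma_x),\qquad \Gamma^3=\diag(\sigma_y,-\sigma_y),\\
\Gamma^0=i\begin{pmatrix}0&I_2\\-I_2&0\end{pmatrix},\qquad \Gamma^4=\begin{pmatrix}0&I_2\\I_2&0\end{pmatrix},\qquad \gamma=\diag(-I_2,I_2).
\end{gather*}
The five matrices $\Gamma^k$ are Hermitian, have square $1$ and anti-commute pairwise. The matrix $\gamma$ commutes with $\Gamma^1,\Gamma^2,\Gamma^3$. The Dirac operator of the sphere is:
\[
\mathfrak D_{S^2}=\Gamma^2\Big(D_\theta-\frac i2\cot\theta\Big)+\frac{\Gamma^3}{\sin\theta}D_\varphi .
\]
The classical separated form of the equation, derived in Appendix~\ref{app}, is:
\begin{equation}\label{eq:sep}
\Phi=EN^{1/2}u,\qquad iN\partial_tu=Lu .
\end{equation}
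Here $E=e^{-i\beta\gamma/2}$ with $\beta=\arctan(a\cos\theta/r)$, and:
\begin{gather*}
L=\Gamma^1D_x+\Omega D_\varphi+g\,(mr\Gamma^0+A),\qquad N=1+gB,\\
A=\Delta_\theta^{1/4}\mathfrak D_{S^2}\Delta_\theta^{1/4}+\frac{a^2l^2\sin\theta}{\sqrt{\Delta_\theta}}\Gamma^3D_\varphi+ma\cos\theta\,\Gamma^4,\qquad B=\frac{\Xi a\sin\theta}{\sqrt{\Delta_\theta}}\Gamma^3 .
\end{gather*}
Thus $H=EN^{-1/2}LN^{-1/2}E^{-1}$. Since $\Delta_r\leq r^2+a^2$, we have $|gB|^2\leq a^2/(r_e^2+a^2)<1$. Hence $N$ is positive and bounded with bounded inverse, and it tends to $1$ at both horizons. The matrix $E$ is unitary, commutes with $\Gamma^1$ and has limits $E_\pm(\theta)$ as $x\to\pm\infty$.

\section{Analytic framework}

\subsection{$\varphi$-invariance}
All our operators commute with $D_\varphi$. Until Section~\ref{sec:final} we fix $p\in\mathbb Z+\frac12$ and work in:
\[
\Hs_p=\ker(D_\varphi-p)=L^2(\R;\K),
\]
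where $\K$ is the corresponding eigenspace in $L^2(S^2;\C^4)$. We write $|\cdot|$ for the norm of $\K$ and of operators on it, and $\|\cdot\|$ for $L^2$ norms. Constants may depend on $p$. Set:
\[
f=p\,\Omega,\qquad f_\pm=f(\pm\infty),\qquad F(x)=\int_0^xf(y)\dd y .
\]

\subsection{The angular operator}
For $\omega\in\R$, let $A(\omega)=A-\omega B$, acting in $\K$. Then:
\begin{equation}\label{eq:pencil}
L-\omega N=\Gamma^1D_x+f-\omega+V,\qquad V(\omega,x)=g(x)\big(mr\Gamma^0+A(\omega)\big).
\end{equation}

The coefficient $\sin\theta\,\Gamma^3$ is smooth, being Clifford multiplication by $\partial_\varphi$. If we replace $D_\varphi$ by $p$ in the second term of $A$, we see that $A(\omega)$ is the restriction to $\K$ of a symmetric elliptic operator on $S^2$ commuting with $D_\varphi$. It is therefore self-adjoint, with compact resolvent and smooth eigenvectors. For integers $n\geq1$, define:
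\[
\Pi_n(\omega)=\one_{[-n,n]}(A(\omega)),\qquad \K_n(\omega)=\Ran\Pi_n(\omega).
\]
The spaces $\K_n(\omega)$ are finite-dimensional, they increase with $n$, and their union is dense in $\K$.

The operator $A(\omega)$ anti-commutes with $\Gamma^0$ and $\Gamma^1$, so its \emph{even} functions commute with them. In particular, $\K_n(\omega)$ is stable under $\Gamma^1$ and $V$. On this space, for all $\omega$:
\begin{equation}\label{eq:V}
V=V^*,\qquad V\Gamma^1=-\Gamma^1V,\qquad |V|\leq C_n\,g,\qquad |V'|\leq C_nx^{-2}\quad\text{for }x\leq-1 .
\end{equation}

\begin{lemm}\label{lem:smooth}
For $j\in C_0^\infty(\R)$, the map $\omega\mapsto j(A(\omega)/n)$ is smooth in operator norm, and $|\partial_\omega^k\, j(A(\omega)/n)|\leq C_kn^{-k}$ uniformly in $\omega$ and $n$.
\end{lemm}

\begin{proof}
As $B$ is bounded, the Dyson series gives $|\partial_\omega^ke^{isA(\omega)/n}|\leq(|s||B|/n)^k$. Integrate this against the Fourier transform of $j$.
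\end{proof}

\subsection{Self-adjointness}
Let $\mathscr D$ be the space of smooth compactly supported elements of $\Hs_p$. The operator $L$ is symmetric on $\mathscr D$. On $C_0^\infty(\R;\K_n(0))\subset\mathscr D$ it is a bounded symmetric perturbation of $\Gamma^1D_x$, so the closures of $(L\pm i)\mathscr D$ contain $L^2(\R;\K_n(0))$ for every $n$. Hence $L$ is essentially self-adjoint on $\mathscr D$. So is $H$, because $EN^{1/2}$ is bounded, invertible and maps $\mathscr D$ onto itself. We keep the same letters for the closures.

It is convenient to work with $\widetilde H=N^{-1}L$. This operator is self-adjoint on $D(L)$ for the equivalent inner product $(\cdot,N\cdot)$, and:
\begin{equation}\label{eq:equiv}
e^{-itH}EN^{1/2}=EN^{1/2}e^{-it\widetilde H}.
\end{equation}

\begin{lemm}\label{lem:reduce}
Let $K$ be a bounded even function of $A(\omega)$, the function vanishing outside $[-n,n]$. If $u\in D(L)$, then $v=Ku$ belongs to $H^1(\R;\K_n(\omega))$ and satisfies:
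\begin{equation}\label{eq:ode}
v'=i\Gamma^1\big((\omega-f-V)v+h\big),
\end{equation}
with $h=K(L-\omega N)u$.
\end{lemm}

\begin{proof}
For $u\in\mathscr D$, this holds because $K$ commutes with each term of~\eqref{eq:pencil}. The right-hand side of~\eqref{eq:ode} depends continuously in $L^2$ on $u$ in the graph norm of $L$, so the statement extends to $D(L)$.
\end{proof}

\subsection{Free waves}
Let $P_\pm=\frac12(1\pm\Gamma^1)$ and $S(t)=e^{-it\Gamma^1D_x}$, so that:
\[
S(t)w(x)=P_+w(x-t)+P_-w(x+t).
\]
By Plancherel's theorem, the formula:
\[
\mathcal Fb(x)=\frac1{\sqrt{2\pi}}\int e^{i\Gamma^1\omega x}\,b(\omega)\dd\omega
\]
defines a unitary map from $L^2(\R_\omega;\K)$ onto $\Hs_p$. It satisfies $\mathcal F(e^{-i\omega t}b)=S(t)\mathcal Fb$.

\begin{lemm}\label{lem:shift}
Let $\mu_t(x,\theta)$ be uniformly bounded matrix-valued functions. Suppose that, for both signs, $\mu_t(y\pm t,\theta)P_\pm\to0$ pointwise as $t\to+\infty$. Then $\mu_tS(t)\to0$ strongly.
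\end{lemm}

\begin{proof}
We have $\|\mu_tS(t)P_\pm w\|=\|\mu_t(\cdot\pm t)P_\pm w\|$, and dominated convergence applies.
\end{proof}

\section{The radial equation}\label{sec:radial}

\subsection{At the simple horizon}
The following inequality uses the integrability of $g$ at $+\infty$ and needs no decay at $-\infty$.

\begin{lemm}\label{lem:trace}
Let $v\in H^1(\R;\K_n(\omega))$ and $h\in L^2(\R;\K_n(\omega))$ satisfy~\eqref{eq:ode}. Then:
\[
|v(0)|^2\leq C_n\|v\|\,\|h\|,
\]
with $C_n$ independent of $\omega\in\R$.
\end{lemm}

\begin{proof}
Since $i\Gamma^1(\omega-f)$ is skew-adjoint, $(|v|^2)'\geq-2|V||v|^2-2|v||h|$. With $\nu(x)=\exp(2\int_0^x|V|)$, this reads:
\[
(\nu|v|^2)'\geq-2\nu|v||h|.
\]
By~\eqref{eq:V} and Lemma~\ref{lem:decay}, $\nu$ is bounded on $[0,+\infty)$, uniformly in $\omega$. Integrate over this half-line and use that $v$ vanishes at infinity.
\end{proof}

\begin{coro}\label{cor:noeig}
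$\widetilde H$ has no eigenvalue.
\end{coro}

\begin{proof}
Suppose $(L-\omega N)u=0$. By Lemma~\ref{lem:reduce}, $v=\Pi_n(\omega)u$ solves~\eqref{eq:ode} with $h=0$. Then $v(0)=0$, hence $v=0$. As $n$ is arbitrary, $u=0$.
\end{proof}

\subsection{Asymptotics at both horizons}
Let $Y(\omega,x)$ be the fundamental solution on $\K_n(\omega)$:
\[
Y'=i\Gamma^1(\omega-f-V)Y,\qquad Y(\omega,0)=1 .
\]
The definitions for different $n$ are compatible. We stay away from the frequency $f_-$ by setting:
\[
I_n=\{\omega\in\R:\ 1/n\leq|\omega-f_-|\leq n\}.
\]

\begin{lemm}\label{lem:asymp}
For $\omega\in I_n$, there are operators $T_\pm(\omega)$ on $\K_n(\omega)$ such that:
\begin{equation}\label{eq:asymp}
Y(\omega,x)=e^{i\Gamma^1(\omega x-F(x))}\,T_\pm(\omega)+R(\omega,x)\qquad\text{for }\pm x>0,
\end{equation}
where $|T_\pm(\omega)|\leq C_n$ and $|R(\omega,x)|\leq C_n(1+|x|)^{-1}$.
\end{lemm}

\begin{proof}
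All the estimates below are uniform in $\omega\in I_n$. Put $\vartheta=\omega x-F$ and $Y=e^{i\Gamma^1\vartheta}Z$. Since $V$ anti-commutes with $\Gamma^1$:
\[
Z'=QZ,\qquad Q=-i\Gamma^1e^{-2i\Gamma^1\vartheta}\,V=O\big((1+|x|)^{-1}\big).
\]

Near each end, $Q$ has a primitive $q=O(|x|^{-1})$. Near $+\infty$, where $Q$ decays exponentially, take $q=-\int_x^\infty Q$. Near $-\infty$ we have $|\vartheta'|=|\omega-f|\geq1/(2n)$, and we take:
\[
q(x)=e^{-2i\Gamma^1\vartheta}\frac{V}{2\vartheta'}-\int_{-\infty}^xe^{-2i\Gamma^1\vartheta}\Big(\frac{V}{2\vartheta'}\Big)'\dd y .
\]
The integrand is $O(y^{-2})$ by~\eqref{eq:V} and Lemma~\ref{lem:decay}.

Choose $x_0$ such that $q$ is defined and $|q|\leq\frac12$ for $|x|\geq x_0$. There $|Z|\leq2|(1-q)Z|$, and:
\[
\big((1-q)Z\big)'=-qQZ,\qquad qQ=O(x^{-2}).
\]
Grönwall's lemma, applied first on $[-x_0,x_0]$ and then to this equation, shows that $Z$ is bounded. Hence $(1-q)Z$ has limits $T_\pm$ at $\pm\infty$, and $Z-T_\pm=O(|x|^{-1})$.
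\end{proof}

The outgoing part of a solution consists of the component moving right at $+\infty$ and the component moving left at $-\infty$. It is given by:
\[
T(\omega)=P_+T_+(\omega)+P_-T_-(\omega).
\]

\begin{lemm}\label{lem:onto}
For $\omega\in I_n$, $T(\omega)$ is a bijection of $\K_n(\omega)$.
\end{lemm}

\begin{proof}
Let $\xi\in\K_n(\omega)$. As $V$ is Hermitian, the flux $\langle Y\xi,\Gamma^1Y\xi\rangle$ does not depend on $x$. Letting $x\to\pm\infty$ and polarising, we find $T_\pm^*\Gamma^1T_\pm=\Gamma^1$. In particular $T_\pm$ are injective. If $T\xi=0$, then $P_+T_+\xi=P_-T_-\xi=0$, and so:
\[
-|T_+\xi|^2=\langle\xi,\Gamma^1\xi\rangle=|T_-\xi|^2 .
\]
Thus $T_\pm\xi=0$ and $\xi=0$. Since the dimension is finite, $T$ is bijective.
\end{proof}

These operators depend measurably on $\omega$. Indeed, by Lemma~\ref{lem:smooth}, $\Pi_n(\omega)$ and $A(\omega)\Pi_n(\omega)$ are pointwise limits of continuous functions of $\omega$. From them one obtains $Y\Pi_n$ by Picard iteration, and $T_\pm\Pi_n$ by a further limit.

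\section{Wave packets}\label{sec:packets}

Let $\mathscr A_n$ be the closed subspace of those $c\in L^2(\R;\K)$ that vanish outside $I_n$ and satisfy $c(\omega)\in\K_n(\omega)$ almost everywhere. These spaces increase with $n$; let $\mathscr A$ be their union. The \emph{wave packet} with amplitude $c\in\mathscr A$ is:
\[
\mathcal Ec(x)=\frac1{\sqrt{2\pi}}\int Y(\omega,x)c(\omega)\dd\omega .
\]

\subsection{Behaviour at late times}

\begin{prop}\label{prop:packet}
For each $n$, the map $\mathcal E:\mathscr A_n\to\Hs_p$ is bounded. For $c\in\mathscr A$, in the norm of $\Hs_p$:
\begin{equation}\label{eq:late}
e^{-it\widetilde H}\mathcal Ec=e^{-i\Gamma^1F}S(t)\,\mathcal FTc+o(1),\qquad t\to+\infty .
\end{equation}
Moreover, the vectors $\mathcal FTc$, $c\in\mathscr A$, are dense in $\Hs_p$.
\end{prop}

\begin{proof}
For $c\in\mathscr A_n$, Equation~\eqref{eq:asymp} gives:
\begin{equation}\label{eq:split}
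\mathcal E(e^{-i\omega t}c)=e^{-i\Gamma^1F}\sum_\pm\one_{\{\pm x>0\}}S(t)\mathcal FT_\pm c+\frac1{\sqrt{2\pi}}\int_{I_n}e^{-i\omega t}R(\omega,\cdot)c(\omega)\dd\omega .
\end{equation}
Because $(1+|x|)^{-1}$ is square integrable, $\|R(\omega,\cdot)c(\omega)\|\leq C_n|c(\omega)|$. As $I_n$ is bounded, the last integrand is an integrable function of $\omega$ with values in $\Hs_p$. Taking $t=0$ shows that $\mathcal E$ is bounded on $\mathscr A_n$.

Each $Y(\omega,\cdot)c(\omega)$ is a smooth solution of $(L-\omega N)v=0$. Integration by parts and Fubini's theorem give $(L\eta,\mathcal Ec)=(\eta,N\mathcal E(\omega c))$ for all $\eta\in\mathscr D$. Hence $\mathcal Ec\in D(L)$ and $\widetilde H\mathcal Ec=\mathcal E(\omega c)$. Multiplication by $\omega$ is bounded on $\mathscr A_n$, so the left-hand side of~\eqref{eq:split} is a $C^1$ solution of $i\partial_tu=\widetilde Hu$. It is therefore equal to $e^{-it\widetilde H}\mathcal Ec$.

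Now let $t\to+\infty$. The integral in~\eqref{eq:split} tends to $0$ in norm, by the Riemann-Lebesgue lemma for vector-valued functions. By Lemma~\ref{lem:shift}, $(\one_{\{\pm x>0\}}-P_\pm)S(t)\to0$ strongly. This proves~\eqref{eq:late}.

Finally, let $b\in L^2(\R;\K)$ be orthogonal to $T\mathscr A$. Testing against $c=\one_{I_n}(T\Pi_n)^*b\in\mathscr A_n$ gives $\|c\|^2=(Tc,b)=0$. So, for almost every $\omega\in I_n$, $b(\omega)$ is orthogonal to $T\K_n(\omega)$, which is $\K_n(\omega)$ by Lemma~\ref{lem:onto}. As $n$ is arbitrary, $b=0$.
\end{proof}

\subsection{Density}

\begin{prop}\label{prop:dense}
The wave packets $\mathcal Ec$, $c\in\mathscr A$, are dense in $\Hs_p$.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:noeig}, $f_-$ is not an eigenvalue of $\widetilde H$. It is therefore enough to approximate $\chi(\widetilde H)u_0$, where $u_0\in D(L)$ and $\chi\in C_0^\infty(\R\setminus\{f_-\})$. Let $u(t)=e^{-it\widetilde H}u_0$. Fix an even function $j\in C_0^\infty((-1,1))$ with $j(0)=1$. For $n$ so large that $\operatorname{supp}\chi\subset I_n$, set:
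\[
K_n(\omega)=\chi(\omega)\,j(A(\omega)/n),\qquad k_n(t)=\frac1{2\pi}\int e^{i\omega t}K_n(\omega)\dd\omega,\qquad w_n=\int k_n(t)u(t)\dd t .
\]
By Lemma~\ref{lem:smooth}, $k_n$ decays rapidly, so $w_n$ is well defined. We show that $w_n\to\chi(\widetilde H)u_0$, and then that each $w_n$ is a wave packet.

\smallskip
\emph{Step 1: convergence.} By Lemma~\ref{lem:smooth}, the difference $K_n(\omega)-\chi(\omega)j(A(0)/n)$ and its first two derivatives are $O(1/n)$. They are supported in $\operatorname{supp}\chi$. With $k(t)=\frac1{2\pi}\int e^{i\omega t}\chi(\omega)\dd\omega$, two integrations by parts give:
\[
\big|k_n(t)-k(t)\,j(A(0)/n)\big|\leq\frac{C}{n(1+t^2)} .
\]
Now $\int k(t)u(t)\dd t=\chi(\widetilde H)u_0$, and $j(A(0)/n)\to1$ strongly. Therefore:
\[
w_n=j(A(0)/n)\,\chi(\widetilde H)u_0+O(1/n)\longrightarrow\chi(\widetilde H)u_0 .
\]

\smallskip
\emph{Step 2: $w_n$ is a wave packet.} Fix $n$. In this step, constants may depend on $n$, $\chi$ and $u_0$, but not on $\varepsilon>0$. Set:
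\[
u_\varepsilon(t)=e^{-\varepsilon|t|}u(t),\qquad h_\varepsilon(t)=i\varepsilon\sgn(t)\,Nu_\varepsilon(t).
\]
Then $(L-iN\partial_t)u_\varepsilon=h_\varepsilon$. Since $u(t)$ is bounded, the norms in $L^2(\R_t;\Hs_p)$ satisfy:
\begin{equation}\label{eq:eps}
\|u_\varepsilon\|\leq C\varepsilon^{-1/2},\qquad\|h_\varepsilon\|\leq C\varepsilon^{1/2}.
\end{equation}
Let $\hat u_\varepsilon(\omega)=\frac1{\sqrt{2\pi}}\int e^{i\omega t}u_\varepsilon(t)\dd t$, and define $\hat h_\varepsilon$ likewise. The first integral converges in the graph norm of $L$, and $(L-\omega N)\hat u_\varepsilon(\omega)=\hat h_\varepsilon(\omega)$. By Lemma~\ref{lem:reduce}, the function:
\[
v_\varepsilon(\omega,\cdot)=K_n(\omega)\hat u_\varepsilon(\omega)
\]
solves~\eqref{eq:ode} with $h=K_n(\omega)\hat h_\varepsilon(\omega)$.

Let $c_\varepsilon(\omega)=v_\varepsilon(\omega,0)$. Lemma~\ref{lem:trace}, the Cauchy-Schwarz inequality, Plancherel's theorem and~\eqref{eq:eps} give:
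\[
\int|c_\varepsilon(\omega)|^2\dd\omega\leq C\int\|\hat u_\varepsilon(\omega)\|\,\|\hat h_\varepsilon(\omega)\|\dd\omega\leq C\|u_\varepsilon\|\,\|h_\varepsilon\|\leq C .
\]
So $c_\varepsilon$ is bounded in $\mathscr A_n$. Along some sequence $\varepsilon\to0$, it converges weakly to an amplitude $c\in\mathscr A_n$.

Fix $x_0>0$. For $|x|\leq x_0$ and $\omega\in I_n$, variation of constants in~\eqref{eq:ode} gives:
\[
|v_\varepsilon(\omega,x)-Y(\omega,x)c_\varepsilon(\omega)|\leq C_{x_0}\|\hat h_\varepsilon(\omega)\| .
\]
Integrate over $I_n$. By Fubini's theorem and~\eqref{eq:eps}, we obtain in $L^2([-x_0,x_0];\K)$:
\[
\int k_n(t)u_\varepsilon(t)\dd t=\frac1{\sqrt{2\pi}}\int v_\varepsilon(\omega,\cdot)\dd\omega=\mathcal Ec_\varepsilon+O(\varepsilon^{1/2}).
\]
The left-hand side tends to $w_n$ by dominated convergence. The right-hand side tends weakly to $\mathcal Ec$ along our sequence, because $\mathcal E$ is bounded on $\mathscr A_n$. As $x_0$ is arbitrary, $w_n=\mathcal Ec$.
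\end{proof}

\section{The full scattering theory}\label{sec:full}

\subsection{Comparison with the asymptotic dynamics}
Recall that $H_{-\infty}=\Gamma^1D_x+\Omega_eD_\varphi$ and $H_{+\infty}=\Gamma^1D_x+\Omega_+D_\varphi$. The Dollard phase and the comparison dynamics are the unitary operators on $\Hs$ given by:
\[
U(t)=\exp\Big(-iD_\varphi\int_{-t}^0(\Omega-\Omega_e)\dd x\Big),\qquad
\mathcal U(t)=e^{-itH_{+\infty}}P_++U(t)e^{-itH_{-\infty}}P_- .
\]
On $\Hs_p$ this is simply:
\begin{equation}\label{eq:U}
\mathcal U(t)=\big(e^{-if_+t}P_++e^{iF(-t)}P_-\big)S(t).
\end{equation}

\begin{prop}\label{prop:wave}
As $t\to+\infty$, $\mathcal U(t)^*e^{-itH}$ converges strongly on $\Hs_p$ to a unitary operator.
\end{prop}

\begin{proof}
Let $\delta=\int_0^\infty(f-f_+)\dd x$. For fixed $y$, as $t\to+\infty$:
\begin{equation}\label{eq:F}
F(y+t)-f_+t\to f_+y+\delta,\qquad F(y-t)-F(-t)\to f_-y .
\end{equation}
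Let $G$ be multiplication by the unitary matrix $G(x)=E_+e^{-i(f_+x+\delta)}P_++E_-e^{if_-x}P_-$. By~\eqref{eq:F}, Lemma~\ref{lem:shift} applies to:
\[
\mu_t=EN^{1/2}e^{-i\Gamma^1F}-e^{-if_+t}G(x-t)P_+-e^{iF(-t)}G(x+t)P_- .
\]
In view of~\eqref{eq:U}, it says that $EN^{1/2}e^{-i\Gamma^1F}S(t)-\mathcal U(t)G\to0$ strongly. Together with~\eqref{eq:equiv} and~\eqref{eq:late}, this gives:
\begin{equation}\label{eq:formula}
\lim_{t\to+\infty}\mathcal U(t)^*e^{-itH}\,EN^{1/2}\mathcal Ec=G\mathcal FTc,\qquad c\in\mathscr A .
\end{equation}
The vectors $EN^{1/2}\mathcal Ec$ are dense by Proposition~\ref{prop:dense}. The unitary operators $\mathcal U(t)^*e^{-itH}$ therefore converge strongly to an isometry. Its range is dense by~\eqref{eq:formula} and Proposition~\ref{prop:packet}, so it is unitary.
\end{proof}

\subsection{Scattering for the Dirac operator}\label{sec:final}
We can now sum over $p$. Write $\Hs^\pm=P_\pm\Hs$.

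\begin{theo}\label{th:main}
Let $H$ be the Dirac operator, of any mass $m\geq0$, between the double and the cosmological horizon of an extreme Kerr-de Sitter black hole.
\begin{enumerate}
\item The following limits exist on $\Hs$, and $\W$ is unitary:
\[
\W=\slim_{t\to+\infty}\mathcal U(t)^*e^{-itH},\qquad \W^*=\slim_{t\to+\infty}e^{itH}\mathcal U(t).
\]
\item The operator $\mathscr P^+=\W^*\Gamma^1\W$ is bounded and self-adjoint, with spectrum $\{-1,1\}$. For every bounded continuous function $J$ on $\R$:
\[
J(\mathscr P^+)=\slim_{t\to+\infty}e^{itH}J\Big(\frac xt\Big)e^{-itH}.
\]
\item The spaces $X_{\mathrm{in}}=\Ran\one_{\{-1\}}(\mathscr P^+)$ and $X_{\mathrm{out}}=\Ran\one_{\{1\}}(\mathscr P^+)$ satisfy:
\[
\Hs=X_{\mathrm{in}}\oplus X_{\mathrm{out}},\qquad \W X_{\mathrm{in}}=\Hs^-,\qquad \W X_{\mathrm{out}}=\Hs^+ .
\]
\item The following intertwining relation holds, with equality of domains:
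\[
\W H=H_{-\infty}\W\one_{\{-1\}}(\mathscr P^+)+H_{+\infty}\W\one_{\{1\}}(\mathscr P^+).
\]
In particular, the spectrum of $H$ is $\R$ and is purely absolutely continuous.
\end{enumerate}
\end{theo}

\begin{proof}
(1) The operators $\mathcal U(t)^*e^{-itH}$ are unitary and preserve each $\Hs_p$. By Proposition~\ref{prop:wave}, they converge strongly on $\Hs=\bigoplus_p\Hs_p$ to a unitary operator. When unitary operators converge strongly to a unitary operator, so do their adjoints.

(2) The first assertion follows from (1). By~\eqref{eq:U} and Lemma~\ref{lem:shift}, $(J(x/t)-J(\Gamma^1))\,\mathcal U(t)$ tends strongly to $0$ on each $\Hs_p$. Being uniformly bounded, it does so on $\Hs$. Since $\Gamma^1$ commutes with $\mathcal U(t)$, we have for $\Phi\in\Hs$:
\[
e^{itH}J(x/t)e^{-itH}\Phi=e^{itH}J(x/t)\,\mathcal U(t)\W\Phi+o(1)=e^{itH}\mathcal U(t)J(\Gamma^1)\W\Phi+o(1).
\]
The right-hand side tends to $\W^*J(\Gamma^1)\W\Phi=J(\mathscr P^+)\Phi$.

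(3) This follows from $\one_{\{\pm1\}}(\mathscr P^+)=\W^*P_\pm\W$.

(4) Let $H_\infty=H_{+\infty}P_++H_{-\infty}P_-$. For fixed $s$, \eqref{eq:U} and~\eqref{eq:F} show that $\mathcal U(t)^*\mathcal U(t+s)\to e^{-isH_\infty}$ strongly. Hence:
\[
\W e^{-isH}=\slim_{t\to+\infty}\big(\mathcal U(t)^*\mathcal U(t+s)\big)\big(\mathcal U(t+s)^*e^{-i(t+s)H}\big)=e^{-isH_\infty}\W .
\]
Stone's theorem gives $\W H=H_\infty\W$, which is the stated relation. On $P_\pm\Hs_p$ we have $H_\infty=\pm D_x+f_\pm$, whose spectrum is $\R$ and is purely absolutely continuous.
\end{proof}

\begin{rema}
The operator $\W$ is the one constructed in~\cite[Section~5]{Bor}. That paper uses the angle $\varphi-\Omega_et$, which subtracts $\Omega_eD_\varphi$ from $H$ and $H_{\pm\infty}$. This changes neither the limits nor the intertwining relation. By the chain rule, the product of the three wave operators defined there is the limit of $e^{itH_{+\infty}}c_+e^{-itH}$ on outgoing states, and of $e^{itH_{-\infty}}U(t)^*c_-e^{-itH}$ on incoming states. Here $c_\pm(x)$ are cut-offs equal to $1$ near $\pm\infty$ and to $0$ near $\mp\infty$. These limits agree with $\W$, because $(c_\pm-P_\pm)e^{-itH}\to0$ strongly by (1) and Lemma~\ref{lem:shift}.
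\end{rema}

\begin{rema}
The same proof applies as $t\to-\infty$, with the roles of $P_+$ and $P_-$ exchanged. One takes $T=P_-T_++P_+T_-$ and $\mathcal U(t)=e^{-itH_{+\infty}}P_-+U(|t|)^*e^{-itH_{-\infty}}P_+$.
\end{rema}

\section{Conclusion}

The two horizons play separate parts in the proof. The simple horizon provides Lemma~\ref{lem:trace}, and with it both the absence of eigenvalues and the density of wave packets. The long-range terms at the double horizon cost one explicit phase and one integration by parts. No estimate has to be uniform in the frequency or in the angular eigenvalue, since conservation of charge extends the result from a dense set. Equation~\eqref{eq:formula} also expresses the wave operator in terms of solutions of the radial equation.

The argument does depend on exact separability. The Mourre estimate of~\cite{Bor} holds for a class of non-separable perturbations of the Dirac operator as well, and our method says nothing about those.

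\appendix
\section{Expression of the Dirac equation}\label{app}

We derive~\eqref{eq:sep}. Consider the orthonormal frame:
\begin{align*}
e_0&=\frac{\Xi}{\rho\sqrt{\Delta_r}}\big((r^2+a^2)\partial_t+a\partial_\varphi\big), & e_1&=\frac{\sqrt{\Delta_r}}{\rho}\,\partial_r,\\
e_3&=\frac{\Xi}{\rho\sqrt{\Delta_\theta}\sin\theta}\big(\partial_\varphi+a\sin^2\theta\,\partial_t\big), & e_2&=\frac{\sqrt{\Delta_\theta}}{\rho}\,\partial_\theta .
\end{align*}
Let $\psi={}^t(\phi_0,\phi_1,\chi^{0'},\chi^{1'})$ be the components of the field in the associated spin frame, and put $\zeta=r+ia\cos\theta\,\gamma=\rho e^{i\beta\gamma}$. The four scalar equations, listed in~\cite[Appendix~A]{Bor}, read in matrix form:
\[
\big(e_0+\Gamma^1(e_1+\kappa_1)+\Gamma^2(e_2+\kappa_2)+\Gamma^3e_3\big)\psi=-im\Gamma^0\psi,
\]
where:
\[
\kappa_1=\frac{\sqrt{\Delta_r}}{\rho}\Big(\frac{\partial_r\Delta_r}{4\Delta_r}+\frac12\zeta^{-1}\Big),\qquad
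\kappa_2=\frac{\sqrt{\Delta_\theta}}{\rho}\Big(\frac{\partial_\theta\Delta_\theta}{4\Delta_\theta}+\frac{\cot\theta}2-\frac{ia\sin\theta}{2}\gamma\zeta^{-1}\Big).
\]

The matrix $\Theta=(\Delta_r\Delta_\theta)^{1/4}(\zeta\sin\theta)^{1/2}$ commutes with $\Gamma^1,\Gamma^2,\Gamma^3$ and is independent of $t$ and $\varphi$. It satisfies:
\[
\kappa_k=\Theta^{-1}e_k(\Theta),\qquad \rho\,\Theta\Gamma^0\Theta^{-1}=\zeta\Gamma^0=r\Gamma^0+a\cos\theta\,\Gamma^4 .
\]
Multiplying the equation by $g\rho\,\Theta$, we get:
\[
\Big(N\partial_t+\Gamma^1\partial_x+\Omega\,\partial_\varphi+g\sqrt{\Delta_\theta}\,\Gamma^2\partial_\theta+\frac{g\,\Xi\,\Gamma^3}{\sqrt{\Delta_\theta}\sin\theta}\partial_\varphi\Big)\Theta\psi=-img\big(r\Gamma^0+a\cos\theta\,\Gamma^4\big)\Theta\psi .
\]
Now let $u=\Xi^{-1}\Delta_r^{1/4}\zeta^{1/2}\psi$, so that $\Theta\psi=\Xi\,\Delta_\theta^{1/4}(\sin\theta)^{1/2}u$. This substitution turns $\sqrt{\Delta_\theta}\,\partial_\theta$ into $\Delta_\theta^{1/4}(\partial_\theta+\frac12\cot\theta)\Delta_\theta^{1/4}$. Writing $\Xi=\Delta_\theta+a^2l^2\sin^2\theta$ in the last term on the left gives $iN\partial_tu=Lu$.

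It remains to relate $u$ to $\Phi$. The frame adapted to the slices of constant $t$ is obtained from $(e_k)$ by a boost in the $(e_0,e_3)$ plane. Its rapidity $\tau$ is given by:
\[
\tanh\tau=\frac{a\sin\theta\sqrt{\Delta_r}}{\sqrt{\Delta_\theta}\,(r^2+a^2)} .
\]
The boost replaces $\psi$ by $e^{\tau\Gamma^3/2}\psi$, and the spinor density used in~\cite{Bor} is:
\[
\Phi=\Xi^{-1}\Delta_r^{1/4}\Big(\frac{\rho}{\cosh\tau}\Big)^{1/2}e^{\tau\Gamma^3/2}\,\psi .
\]
Since $N=1+\tanh\tau\,\Gamma^3=e^{\tau\Gamma^3}/\cosh\tau$ and $E\zeta^{1/2}=\rho^{1/2}$, this is $\Phi=EN^{1/2}u$.

\end{document}
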